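\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[A short proof of Fujita-type freeness]{A short proof of Fujita-type
freeness for quasi-log canonical curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nqklt}{Nqklt}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We reprove the Fujino--Liu freeness theorem for projective quasi-log
canonical curves and surfaces without variations of mixed Hodge structure.
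\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Much of the work on adjoint linear systems goes back to the following
conjecture.

\begin{conj}[Fujita's freeness conjecture]\label{conj1.1}
If $L$ is an ample Cartier divisor on a smooth projective $n$-fold $X$,
then $|K_X+(n+1)L|$ has no basepoints.
\end{conj}

For surfaces it follows from Reider's theorem \cite{reider}. A linear bound
in every dimension is given in \cite{han}, and the recent preprint
\cite{openai} presents a proof of the conjecture itself. Our subject is a
numerical version due to Fujino and Liu, which these results do not cover.
It allows $X$ to be non-normal and to have components of different
dimensions.

\begin{conj}[{\cite[Conjecture 1.2]{fl}}]\label{conj1.2}
Let $M$ be a Cartier divisor on an $n$-dimensional projective quasi-log
canonical pair $[X,\omega]$, and set $N=M-\omega$. For an irreducible
subvariety $Z$, let $n_Z$ be the least dimension of an irreducible component
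of $X$ containing $Z$. Suppose that
$$
N^{\dim Z}\cdot Z\geq n_Z^{\dim Z}
$$
whenever $\dim Z>0$, with strict inequality when $Z$ is an irreducible
component of $X$. Then $|M|$ has no basepoints.
\end{conj}

Fujino \cite{fujino-surface} settled the case of semi-log canonical curves
and surfaces, and Liu \cite{liu-as} obtained freeness under quadratic bounds
of Angehrn--Siu type. Fujino and Liu \cite{fl} proved Conjecture
\ref{conj1.2} for $n\leq 2$. Liu's treatment of threefolds \cite{liu-three}
builds on their result. We give a simpler proof of the results of \cite{fl},
beginning with curves.

\begin{thm}[Theorem \ref{thm3.1}]\label{thm1.3}
The case $n=1$ of Conjecture \ref{conj1.2} is true.
\end{thm}

The central statement concerns surfaces.

\begin{thm}[Theorem \ref{thm3.2}]\label{thm1.4}
Let $[X,\omega]$ be a quasi-log canonical pair with $X$ an irreducible
projective surface, and let $P$ be a closed point outside
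$\Nqklt(X,\omega)$, the union of the qlc centers. Let $M$ be a Cartier
divisor such that $N=M-\omega$ is ample, $N^2>4$, and $N\cdot C\geq 2$ for
every irreducible curve $C$ having $P$ as a smooth point. Then
$\cI_{\Nqklt(X,\omega)}\otimes\cO_X(M)$ has a global section that does not
vanish at $P$.
\end{thm}

This contains \cite[Theorem 1.4]{fl}. There $X$ is normal and
$N\cdot C\geq 2$ for all curves, so that $N$ is ample by Nakai's criterion
for $\mathbb R$-divisors \cite{cp}. As in \cite{fl}, there are two
consequences.

\begin{cor}[Corollary \ref{cor3.3}]\label{cor1.5}
The case $n=2$ of Conjecture \ref{conj1.2} is true.
\end{cor}

\begin{cor}[{\cite[Theorem 1.3]{fujino-surface}}]\label{cor1.6}
Let $M$ be a Cartier divisor on a projective semi-log canonical pair
$(X,\Delta)$ of dimension $n\in\{1,2\}$, and set $N=M-(K_X+\Delta)$. Suppose
that $N^n\cdot X_i>n^n$ for all irreducible components $X_i$ and, if $n=2$,
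that $N\cdot C\geq 2$ for all curves $C$. Then $|M|$ has no basepoints.
\end{cor}

The proof in \cite{fl} first passes to the normalization by the main theorem
of \cite{fl-normal}. It then approximates $\omega$ by log canonical divisors
$K_X+\Delta_\varepsilon$. This requires the structure theorem of
\cite{fujino-trivial}, which rests on semipositivity theorems for variations
of mixed Hodge structure. Finally it controls the thresholds as
$\varepsilon\to 0$, first at smooth points and then at singular points. We
use neither of these two theorems, make no approximation, and treat smooth
and singular points together. From the theory of quasi-log schemes we need
only the basic results of Ambro and Fujino recalled in Section \ref{sec2}, on
which \cite{fl} also depends.

Here is the idea. We stay on a simple normal crossing variety $f\colon Y\to X$
coming from the definition of $[X,\omega]$. We choose an effective divisor
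$D$, with class slightly less than $N$, whose pull-back to the minimal
resolution has multiplicity at least two at a point over $P$. Let $c$ be its
threshold at $P$. The one local fact needed is that adding $2-2c$ times the
fiber $f^{-1}(P)$ to $cf^*D$ produces a coefficient at least one over $P$. If
this failed, the Riemann--Roch formula on a resolution of $X$ would give
torsion in a sheaf $R^1f_*\cO_Y(L)$ that is known to be torsion-free. Once
this fact is available, the vanishing theorem gives the section.

The pattern of creating a singular divisor and restricting to a curve is that
of the cohomological proof of Reider's theorem by Ein and Lazarsfeld
\cite{el}. For ordinary pairs, $2-2c$ is the familiar bound for the deficit,
or local discrepancy, of Ein \cite{ein} and Helmke \cite{helmke}. Liu
\cite[Section 3]{liu-three} remarks that the deficit can be defined for
quasi-log canonical pairs, but works with klt pairs by means of
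\cite{fujino-trivial}. The reduction to a minimal stratum and the choice of a
point on the minimal resolution are taken from \cite{fl}. What we add is the
derivation of the bound from torsion-freeness, and its use directly on $Y$.

The ground field is $\mathbb C$. Varieties are reduced, separated and of
finite type, and may be reducible. We use the same additive notation for
$\mathbb R$-Cartier divisors and $\mathbb R$-line bundles. We write
$\mathcal F(M)$ for $\mathcal F\otimes\cO_X(M)$, and $\fm_P$ for the ideal
sheaf of a point $P$. Other terminology follows \cite{fujino-book}.

\section{Preliminaries}\label{sec2}

This section states the results we quote and adapts two standard
constructions to our needs. For an $\mathbb R$-divisor $B$, the parts with
coefficients less than one and equal to one are $B^{<1}$ and $B^{=1}$, and
$\{B\}=B-\lfloor B\rfloor$. A {\em boundary} has coefficients in $[0,1]$.

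\begin{defn}[Simple normal crossing pairs]\label{def2.1}
Let $V$ be a smooth variety. Take a reduced divisor $Y$ and an
$\mathbb R$-divisor $B$ on $V$, without common components, such that
$Y\cup\Supp B$ has simple normal crossings. We call $(Y,B|_Y)$ a (globally
embedded) {\em snc pair}, and we write $B$ for $B|_Y$ as well. If the
coefficients of $B$ are at most one, the {\em strata} of $(Y,B)$ are the log
canonical centers of $(V,Y+B)$ lying in $Y$. Equivalently, they are those
irreducible components of intersections of components of $Y+B^{=1}$ that lie
in $Y$.
\end{defn}

A smooth variety $V$ with a simple normal crossing $\mathbb R$-divisor is an
snc pair through the embedding $V\times\{0\}\subset V\times\mathbb A^1$.

\begin{defn}[Quasi-log canonical pairs]\label{def2.2}
A {\em quasi-log canonical pair}, or {\em qlc pair}, $[X,\omega]$ consists of
a variety $X$, an $\mathbb R$-Cartier divisor $\omega$, and a proper morphism
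$f\colon (Y,B)\to X$ from an snc pair with coefficients at most one, such that
$$
K_Y+B\sim_{\mathbb R}f^*\omega
\quad\text{and}\quad
\cO_X\overset{\sim}{\longrightarrow}f_*\cO_Y(\lceil -B^{<1}\rceil)
$$
by the natural map. The images of the strata of $(Y,B)$ are the {\em qlc
strata}. Those that are not irreducible components of $X$ are the {\em qlc
centers}, and $\Nqklt(X,\omega)$ is their union with the reduced structure.
\end{defn}

The first result we quote is the Ambro--Fujino form of Koll\'ar's theorems
(see \cite{ambro}, \cite[Theorem 5.6.2]{fujino-book} and
\cite[Theorem 3.7]{fujino-vanishing}).

\begin{thm}\label{thm2.3}
Let $(Y,\Delta)$ be an snc pair with $\Delta$ a boundary, $f\colon Y\to X$ a
proper morphism to a variety, and $L$ a Cartier divisor on $Y$.
\begin{itemize}
\item[(i)] {\em (Torsion-freeness).} If $L-(K_Y+\Delta)$ is $f$-semi-ample,
then the support of any nonzero local section of $R^qf_*\cO_Y(L)$ contains
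the generic point of the image of some stratum of $(Y,\Delta)$.
\item[(ii)] {\em (Vanishing).} If $X$ is projective and
$L-(K_Y+\Delta)\sim_{\mathbb R}f^*H$ for an ample $\mathbb R$-divisor $H$,
then $H^1(X,f_*\cO_Y(L))=0$.
\end{itemize}
\end{thm}

The second collects its first consequences for qlc pairs (see \cite{ambro}
and \cite[Theorems 6.3.5 and 6.3.11]{fujino-book}).

\begin{thm}\label{thm2.4}
Let $X'$ be a possibly empty union of qlc strata of a qlc pair $[X,\omega]$.
\begin{itemize}
\item[(i)] If $X'\neq\emptyset$, then $[X',\omega|_{X'}]$ is a qlc pair whose
qlc strata are those of $[X,\omega]$ lying in $X'$.
\item[(ii)] If $X$ is projective, $L$ is Cartier and $L-\omega$ is ample,
then $H^1(X,\cI_{X'}(L))=0$.
\item[(iii)] If $X$ is irreducible, then $X\setminus\Nqklt(X,\omega)$ is
normal.
\end{itemize}
\end{thm}

A reduced boundary divisor on a reducible $Y$ need not be a simple normal
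crossing variety, but the vanishing theorem still holds on it.

\begin{lem}\label{lem2.5}
Let $(Y,\Delta)$ be an snc pair with $\Delta$ a boundary, and let
$F\leq\Delta^{=1}$ be a nonzero reduced divisor. Let $f\colon F\to W$ be a
proper morphism to a projective variety. If $L$ is a Cartier divisor on $Y$
and $(L-K_Y-\Delta)|_F\sim_{\mathbb R}f^*H$ with $H$ ample, then
$H^1(W,f_*\cO_F(L))=0$.
\end{lem}

\begin{proof}
The identity map makes $[Y,K_Y+\Delta]$ a qlc pair. By Theorem \ref{thm2.4}
(i), some $h\colon (Y',B')\to F$ makes $[F,(K_Y+\Delta)|_F]$ a qlc pair. The
divisor $L'=h^*L+\lceil -B'^{<1}\rceil$ satisfies
$h_*\cO_{Y'}(L')=\cO_F(L)$. Apply Theorem \ref{thm2.3} (ii) to $f\circ h$,
$L'$ and the boundary $B'^{=1}+\{B'\}$.
\end{proof}

The last lemma resolves given ideals and discards the strata that do not
dominate $X$. The construction is standard; compare
\cite[Proposition 6.3.1]{fujino-book} and \cite[Section 3]{fl-normal}. We
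prove the form that we use.

\begin{lem}\label{lem2.6}
Let $[X,\omega]$ be a qlc pair with $X$ irreducible, put
$Z=\Nqklt(X,\omega)$, and let $\mathfrak b_1,\dots,\mathfrak b_r$ be nonzero
coherent ideal sheaves on $X$. There exist a reduced simple normal crossing
divisor $Y+T+\Sigma$ on a smooth variety $V$, an $\mathbb R$-divisor $\Theta$
supported on $\Sigma$, and a proper morphism $f\colon Y\to X$ such that
\begin{itemize}
\item[(i)] $K_Y+T+\Theta\sim_{\mathbb R}f^*\omega$, and every stratum of
$(Y,T)$ dominates $X$;
\item[(ii)] $\mathfrak b_i\cO_Y=\cO_Y(-G_i)$ for divisors $G_i$ on $V$
supported on $\Sigma$;
\item[(iii)] over $X\setminus Z$, the coefficients of $\Theta|_Y$ are less
than one;
\item[(iv)] $f_*\cO_Y(-\lfloor\Theta\rfloor)\subset\cI_Z$, that is, every
local section of this sheaf is the pull-back of a function vanishing on $Z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $f_0\colon (Y_0,B)\to X$ define the qlc structure, with ambient variety
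$V_0$. Add $\cI_Z$ to the list of ideals. Let $\mathfrak a_i\subset\cO_{V_0}$
be the ideal of the subscheme of $Y_0$ defined by $\mathfrak b_i\cO_{Y_0}$,
and let $R\subset Y_0$ be the union of these subschemes. A stratum of
$(Y_0,B)$ lies in $R$ if and only if it does not dominate $X$.

By Hironaka's principalization theorem (see \cite[Chapter 3]{kollar}), there
is a projective morphism $\mu\colon V\to V_0$ from a smooth variety, an
isomorphism over $V_0\setminus R$, such that each $\mathfrak a_i\cO_V$ is
invertible and $\mu^{-1}(Y_0\cup\Supp B)$ is a simple normal crossing
divisor. Write this divisor as $Y+T+\Sigma$, where $Y$ is the strict
transform of the components of $Y_0$ that dominate $X$, and $T$ is that of
$B^{=1}$. Put $f=f_0\circ\mu|_Y$ and
$$
K_V+Y+T+\Theta=\mu^*(K_{V_0}+Y_0+B).
$$
Then (ii) is clear. Since $\mu^{-1}(R)\subset\Sigma$, no log canonical center
of $(V,Y+T)$ lies in $\mu^{-1}(R)$. This gives (i). The coefficients of
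$\Theta$ are at most one, and each component of $\Theta^{=1}$ maps onto a
stratum of $(Y_0,B)$ lying in $R$, hence over $Z$. This gives (iii).

For (iv), note that $R^1\mu_*\cO_V(-\lfloor\Theta\rfloor-Y)$ is supported in
$R$. It is therefore zero by Theorem \ref{thm2.3} (i) for
$(V,T+\{\Theta\})$. So a section of $\mu_*\cO_Y(-\lfloor\Theta\rfloor)$ lifts
locally on $V_0$ to a section $\varphi$ of
$$
\mu_*\cO_V(-\lfloor\Theta\rfloor)\subset\cO_{V_0}(\lceil -B^{<1}\rceil).
$$
Let $C\subset R$ be a stratum of $(Y_0,B)$. It is the image of a log
canonical center of $(V,Y+T+\Theta)$. That center lies in $\Sigma$, hence in
$\Theta^{=1}$. As $\varphi$ is regular at the generic point of $C$ and
$\mu^*\varphi$ vanishes along $\Theta^{=1}$, we get $\varphi|_C=0$. In
particular, $\varphi$ vanishes on the non-dominant components of $Y_0$, so
$\varphi|_{Y_0}$ does not depend on the lift. Thus
$\mu_*\cO_Y(-\lfloor\Theta\rfloor)$ is a subsheaf of
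$\cO_{Y_0}(\lceil -B^{<1}\rceil)$ whose sections vanish on all non-dominant
strata. Applying $f_{0*}$ gives (iv).
\end{proof}

\section{Proof}\label{sec3}

We take the results of Section \ref{sec1} in order.

\begin{thm}[Theorem \ref{thm1.3}]\label{thm3.1}
Let $M$ be a Cartier divisor on a one-dimensional projective qlc pair
$[X,\omega]$. If $N=M-\omega$ has degree greater than one on each
one-dimensional component of $X$, then $|M|$ has no basepoints.
\end{thm}

\begin{proof}
Given a closed point $P$, let $W$ be minimal among the qlc strata containing
it. By Theorem \ref{thm2.4}, $[W,\omega|_W]$ is a qlc pair,
$P\notin\Nqklt(W,\omega|_W)$, and every section of $\cO_W(M)$ extends to $X$.
If $W=P$, we are done. Otherwise $W$ is a curve, and it is smooth at $P$ by
Theorem \ref{thm2.4} (iii). Since $\deg(N|_W-P)>0$, Theorem \ref{thm2.4} (ii)
gives $H^1(W,\cO_W(M|_W-P))=0$. Hence $\cO_W(M)$ has a section that does not
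vanish at $P$.
\end{proof}

We turn to surfaces.

\begin{thm}[Theorem \ref{thm1.4}]\label{thm3.2}
Let $[X,\omega]$ be a qlc pair with $X$ an irreducible projective surface,
and let $P$ be a closed point outside $Z=\Nqklt(X,\omega)$. Let $M$ be a
Cartier divisor such that $N=M-\omega$ is ample, $N^2>4$, and
$N\cdot C\geq 2$ for every irreducible curve $C$ having $P$ as a smooth
point. Then $\cI_Z(M)$ has a global section that does not vanish at $P$.
\end{thm}

\begin{proof}
Step \ref{step1} fixes the notation, Step \ref{step2} proves the local bound,
and Step \ref{step3} produces the section.

\begin{step}\label{step1}
Let $S_0$ be the minimal resolution of the normalization of $X$. Let
$\sigma\colon S\to S_0$ be the blow-up of any point $Q$ over $P$, with
exceptional curve $E$. The composite $\pi\colon S\to X$ is projective and
birational, so it is the blow-up of an ideal sheaf $\mathfrak b$
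(see \cite[Theorem II.7.17]{hartshorne}).

Choose an ample $\mathbb Q$-Cartier divisor $L$ with $N-L$ ample and $L^2>4$.
For large and divisible $m$,
$$
h^0(X,\cO_X(mL))=\tfrac12L^2m^2+O(m)>m(2m+1)
=\dim\cO_{S_0,Q}/\fm_Q^{2m}.
$$
So some member $mD\in|mL|$ has a pull-back of multiplicity at least $2m$ at
$Q$. Thus $\pi^*D\geq 2E$, and $N-aD$ is ample for $0\leq a\leq 1$.

Apply Lemma \ref{lem2.6} to $\mathfrak b$, $\cO_X(-mD)$ and $\fm_P$. Since
$\mathfrak b\cO_Y$ is invertible, $f=\pi\circ g$ for a morphism
$g\colon Y\to S$. Write $\fm_P\cO_Y=\cO_Y(-G)$. Then $\Supp G=f^{-1}(P)$, the
sheaf $\cO_Y(-G)$ is $f$-generated, and
\begin{equation}\label{eq3.1}
f^*D\geq 2g^*E,\qquad G\geq g^*E.
\end{equation}
From now on, components and coefficients are taken on $Y$. A reduced divisor
singled out by conditions on the coefficients of $\Theta$, $f^*D$ and $G$ is
the restriction of a part of $\Sigma$, so it is Cartier.

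For $a,b\geq 0$, put $\Theta_{a,b}=\Theta+af^*D+bG$. By Lemma \ref{lem2.6}
(i),
\begin{equation}\label{eq3.2}
f^*M-\lfloor\Theta_{a,b}\rfloor-(K_Y+T+\{\Theta_{a,b}\})
\sim_{\mathbb R}f^*(N-aD)-bG.
\end{equation}
The right side is $f$-semi-ample, and all strata of
$(Y,T+\{\Theta_{a,b}\})$ dominate $X$. By Theorem \ref{thm2.3} (i),
\begin{equation}\label{eq3.3}
R^1f_*\cO_Y(-\lfloor\Theta_{a,b}\rfloor)\ \text{is torsion-free.}
\end{equation}
\end{step}

\begin{step}\label{step2}
We show that {\em for each $a\in[0,1]$, some component of $G$ has coefficient
at least one in $\Theta_{a,2-2a}$.}

By Theorem \ref{thm2.4} (iii), $X$ is normal at $P$. In this step we work
over a neighborhood of $P$ that misses $Z$ and over which $\pi$ is an
isomorphism away from $P$. There $f_*\cO_Y(-\lfloor\Theta\rfloor)=\cO_X$ by
Lemma \ref{lem2.6} (iii) and (iv). Hence the torsion-free sheaf
$\mathcal G=g_*\cO_Y(-\lfloor\Theta\rfloor)$ equals $\cO_S$ outside
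$\pi^{-1}(P)$, and its double dual is $\cO_S(C)$ for a divisor $C$ supported
on $\pi^{-1}(P)$.

Suppose that the assertion fails. By \eqref{eq3.1}, we have
$\Theta+2g^*E\leq\Theta_{a,2-2a}$, so all coefficients of $\Theta+2g^*E$ are
less than one. This says that $2g^*E\leq-\lfloor\Theta\rfloor$. Therefore
$\cO_S(2E)\subset\mathcal G$ and $C\geq 2E$. Write $C=\sigma^*C_0+kE$ with
$C_0=\sigma_*C\geq 0$ and $k\in\mathbb Z$. Either $C_0\neq 0$, in which case
$C_0^2<0$ because $C_0$ is contracted to $P$, or else $k\geq 2$. Moreover
$K_{S_0}\cdot C_0\geq 0$, since $S_0$ is the minimal resolution. The
Riemann--Roch formula gives
$$
2\chi(\cO_C(C))=C^2-K_S\cdot C=C_0^2-K_{S_0}\cdot C_0-k(k-1)<0,
$$
so $H^1(C,\cO_C(C))\neq 0$. Both maps in
$$
R^1\pi_*\mathcal G\longrightarrow R^1\pi_*\cO_S(C)\longrightarrow
H^1(C,\cO_C(C))
$$
are surjective, the first because $\cO_S(C)/\mathcal G$ has finite support
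and the second because $R^2\pi_*\cO_S=0$. Thus $R^1\pi_*\mathcal G$ is a
nonzero sheaf supported at $P$. The Leray spectral sequence embeds it in
$R^1f_*\cO_Y(-\lfloor\Theta\rfloor)$, contrary to \eqref{eq3.3}.
\end{step}

\begin{step}\label{step3}
Let $c$ be the largest number such that every component of $\Theta_{c,0}$
meeting $f^{-1}(P)$ has coefficient at most one. We have $c>0$ by Lemma
\ref{lem2.6} (iii), and $c\leq 1$ by Step \ref{step2} with $a=1$. Let $F$ be
the sum of all components of $f^*D$ that have coefficient exactly one in
$\Theta_{c,0}$. By the choice of $c$, it meets $f^{-1}(P)$. Put
$$
A_b=F-\lfloor\Theta_{c,b}\rfloor\quad(b\geq 0),\qquad \cJ=f_*\cO_Y(A_0).
$$
Along $F$, the coefficients of $A_0$ are zero and those of $\Theta$ are less
than one. It follows that $A_0\leq-\lfloor\Theta\rfloor$. Also, $A_0$ is
effective over a neighborhood of $P$. By Lemma \ref{lem2.6} (iv),
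$$
\cJ\subset\cI_Z\quad\text{and}\quad\cJ_P=\cO_{X,P}.
$$
If a Cartier divisor $A\leq A_0$ has a negative coefficient along a component
meeting $f^{-1}(P)$, then the ideal $f_*\cO_Y(A)$ does not contain $1$ at
$P$, so it lies in $\fm_P$.

It suffices to find a coherent ideal $\cJ'\subset\cJ$ such that
\begin{equation}\label{eq3.4}
\cJ'\subset\fm_P,\qquad \cJ'=\cJ\ \text{outside $P$},\qquad
H^1(X,\cJ'(M))=0.
\end{equation}
Indeed, $H^0(X,\cJ(M))$ then maps onto the skyscraper sheaf $(\cJ/\cJ')(M)$,
and hence onto the fiber of $\cO_X(M)$ at $P$.

\begin{case}\label{case1}
Suppose that $F$ and $G$ have common components, and let $\Gamma$ be their
sum. The ideal $\cJ'=f_*\cO_Y(A_0-\Gamma)$ has the first two properties in
\eqref{eq3.4}. The third follows from \eqref{eq3.2} with $(a,b)=(c,0)$ and
Theorem \ref{thm2.3} (ii) for the boundary $T+(F-\Gamma)+\{\Theta_{c,0}\}$.
\end{case}

\begin{case}\label{case2}
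Suppose that $F$ and $G$ have no common component. Let
$W=f(F)\subset\Supp D$, with the reduced structure. The sheaf
$f_*\cO_F(A_b)$ is supported on $W$, while $R^1f_*\cO_Y(A_b-F)$ is
torsion-free by \eqref{eq3.3}. So for every $b\geq 0$ the sequence
\begin{equation}\label{eq3.5}
0\to f_*\cO_Y(A_b-F)\to f_*\cO_Y(A_b)\to f_*\cO_F(A_b)\to 0
\end{equation}
is exact.

We first check that $W$ is a smooth curve at $P$. Near $P$, the surjection in
\eqref{eq3.5} for $b=0$ factors as
$$
\cO_X\to\cO_W\hookrightarrow f_*\cO_F\hookrightarrow f_*\cO_F(A_0),
$$
so $\cO_W=f_*\cO_F$ there. Since $\fm_P\cO_F=\cO_F(-G)$ is invertible, $F$
maps onto the blow-up $\beta\colon W'\to W$ of $P$. Near $P$ we get
$\cO_W\subset\beta_*\cO_{W'}\subset f_*\cO_F=\cO_W$. As $\dim W\leq 1$, the
map $\beta$ is finite, and therefore it is an isomorphism. Hence $P$ is a
Cartier divisor on $W$, so $W$ is a smooth curve at $P$, and
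$G|_F=(f|_F)^*P$.

Now put
$$
t=2-2c,\qquad \mathcal K=f_*\cO_Y(A_0-F),\qquad
\cJ'=\mathcal K+f_*\cO_Y(A_t).
$$
Outside $P$ we have $\cJ'=\cJ$. The divisor $A_0-F$ is negative along $F$,
and $A_t$ is negative along a component of $G$ by Step \ref{step2} with
$a=c$. Hence $\cJ'\subset\fm_P$. The map $\cO_F(A_t)\to\cO_F(A_0)$ is
injective, because $A_0-A_t$ is supported on $G$. So \eqref{eq3.5}, for $b=0$
and $b=t$, yields an exact sequence
$$
0\to\mathcal K\to\cJ'\to f_*\cO_F(A_t)\to 0.
$$
We have $H^1(X,\mathcal K(M))=0$ by \eqref{eq3.2} and Theorem \ref{thm2.3}
(ii). For the quotient, put $\Delta=T+F+\{\Theta_{c,t}\}$, which is a
boundary. By \eqref{eq3.2},
$$
(f^*M+A_t-K_Y-\Delta)|_F\sim_{\mathbb R}(f|_F)^*H,\qquad
H=(N-cD)|_W-tP.
$$
On the component $W_1$ of $W$ through $P$,
$$
\deg H|_{W_1}=(1-c)(N\cdot W_1-2)+c\,(N-D)\cdot W_1>0.
$$
On the other components, $H$ is the restriction of the ample divisor $N-cD$.
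Thus $H$ is ample, and Lemma \ref{lem2.5} gives
$H^1(W,f_*\cO_F(f^*M+A_t))=0$. Hence $H^1(X,\cJ'(M))=0$.
\end{case}
\end{step}

In both cases \eqref{eq3.4} holds, which proves the theorem.
\end{proof}

Since Theorem \ref{thm3.2} does not require $X$ to be normal, the conjecture
follows directly.

\begin{cor}[Corollary \ref{cor1.5}]\label{cor3.3}
The case $n=2$ of Conjecture \ref{conj1.2} is true.
\end{cor}

\begin{proof}
We have $N^{\dim Z}\cdot Z>0$ for every positive-dimensional irreducible
subvariety $Z$, so $N$ is ample by Nakai's criterion for $\mathbb R$-divisors
\cite{cp}. Let $W$ be minimal among the qlc strata containing a given closed
point $P$. By Theorem \ref{thm2.4}, $[W,\omega|_W]$ is a qlc pair,
$P\notin\Nqklt(W,\omega|_W)$, and every section of $\cO_W(M)$ extends to $X$.
It remains to find such a section that does not vanish at $P$.

This is trivial if $W=P$. If $W$ is a curve, then $N\cdot W>1$, whether or
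not $W$ is a component of $X$, and Theorem \ref{thm3.1} applies. If $W$ is a
surface, then $N^2\cdot W>4$, and every irreducible curve $C\subset W$ has
$n_C=2$ and so $N\cdot C\geq 2$. Then Theorem \ref{thm3.2} applies.
\end{proof}

Only the semi-log canonical case is left.

\begin{proof}[Proof of Corollary \ref{cor1.6}]
By \cite[Theorem 1.2]{fujino-slc}, every quasi-projective semi-log canonical
pair $(X,\Delta)$ carries a qlc structure with $\omega=K_X+\Delta$. As $X$ is
equidimensional, the hypotheses are those of Conjecture \ref{conj1.2}. Apply
Theorem \ref{thm3.1} or Corollary \ref{cor3.3}.
\end{proof}

\end{document}
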